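\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newcounter{parag}
\newcommand{\sect}[1]{\refstepcounter{parag}\begin{center}{\bf\theparag. #1}\end{center}}
\newtheorem{lemma}{Lemma}[parag]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[parag]

\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cY{\mathcal Y}

\begin{document}

\begin{center}
\textbf{Undecidability and intractability of the spectrum problem for finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} The spectrum of a finite group is the set of its element orders. We prove that no algorithm decides whether a given list of squarefree monomials becomes, for some choice of distinct primes, the list of element orders of a finite group that are maximal under divisibility. When the primes are given, the problem is decidable, but we prove unconditionally that it is not in NP. More precisely, for no $\delta<1$ can it be solved, even nondeterministically, in time $2^{O((m\log M)^\delta)}$ on lists of $m$ integers not exceeding~$M$. Both results also hold for solvable groups.

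\begin{center}\textbf{Introduction}\end{center}

All groups in this paper are finite. We write $\omega(G)$ for the \emph{spectrum} of a group $G$, that is, the set of its element orders, and $\mu(G)$ for the set of members of $\omega(G)$ that are maximal under divisibility. For a finite set $\cM$ of positive integers, $\omega(\cM)$ is the set of all divisors of its members.

Which sets of integers are spectra? This question is due to W.~Shi \cite[Problem~2.2]{Shi}, who also proposed to study groups whose element orders are squarefree \cite[Problem~2.10]{Shi}. For simple groups the answer is known and can be used efficiently. A.~Buturlakin and A.~Vasil'ev \cite{BV} showed that, given $\cM$, one can find in polynomial time the only candidate, up to equality of spectra, for a simple group with spectrum $\omega(\cM)$. Buturlakin \cite{But} showed that the candidate can be checked in quasipolynomial time. The groups that share their spectrum with a simple group are also well understood, see \cite{Survey,GSV}.

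For arbitrary groups the question is described as difficult in both \cite{BV} and \cite{Shi}. What is known are necessary conditions, such as those of \cite{Hig,Luc,WVGZ} for solvable groups, and a very slow decision procedure. The latter comes from the restricted Burnside problem (cf.\ \cite{MS}). If $\omega(G)=\omega(\cM)$, then $G$ has a subgroup with the same spectrum and at most $|\cM|$ generators, and the order of this subgroup has a computable bound \cite{GVL}. There was some reason to hope for much more: if one keeps only the prime graph and forgets the values of the primes, then the solvable case has a neat answer. By a theorem of A.~Gruber, T.~Keller, M.~Lewis, K.~Naughton and B.~Strasser \cite{Gru}, a graph is isomorphic to the prime graph of a solvable group exactly when its complement is triangle-free and $3$-colourable.

We show that no answer of this kind exists for spectra, not even for squarefree ones. A \emph{pattern} on $n$ letters is a family of pairwise incomparable sets whose union is $\{1,\dots,n\}$. A group $G$ \emph{realizes} a pattern $\{I_1,\dots,I_m\}$ if there are distinct primes $p_1,\dots,p_n$ such that
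$$\mu(G)=\Big\{\prod_{i\in I_1}p_i,\ \dots,\ \prod_{i\in I_m}p_i\Big\}.$$

\begin{theorem}\label{t:undec}
There is no algorithm that decides whether a given pattern is realized by a finite group. The same holds for solvable groups and for groups of odd order.
\end{theorem}

In the language of \cite{Cam,LR}, it is undecidable whether a simplicial complex is isomorphic to the Gruenberg--Kegel complex of a group of squarefree exponent. We do not know whether this remains true when the exponent is unrestricted. Since the problem with given primes is decidable, Theorem~\ref{t:undec} also shows that the primes needed to realize a pattern on $n$ letters are not bounded by any computable function of~$n$.

Our second result concerns the problem with given primes, with the input measured as in \cite{BV}.

\begin{theorem}\label{t:hard}
Let $0<\delta<1$. There is no algorithm, deterministic or nondeterministic, that accepts exactly those finite sets $\cM$ of positive integers for which $\omega(\cM)$ is the spectrum of a finite group, and runs in time $2^{O((m\log M)^\delta)}$, where $m=|\cM|$ and $M=\max\cM$. This remains true if only sets of odd squarefree integers are allowed as inputs.
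\end{theorem}

No hypothesis from complexity theory is assumed. Thus the efficient algorithms for simple groups have no counterpart for arbitrary groups, and spectra cannot be characterized by any criterion that is verifiable in polynomial time, even with the help of a certificate of polynomial length.

Both theorems come from one construction. To a Turing machine and its input we attach a list of required element orders and a list of forbidden ones. The conditions force a solvable group to have a Sylow tower of a prescribed form, and a single linear character $\beta$ of one of its layers then encodes a computation. A bit of the computation records whether or not a certain subgroup fixes $\beta$. Forbidden orders in the layer of $\beta$ say that certain bits are not all zero, and forbidden orders in the next layer say that certain bits are not all one.

The logical ingredients are classical. The encoding of computations by tilings and of tilings by formulas goes back to H.~Wang and J.~R.~B\"uchi, see \cite{BGG}, and the use of several sorts in place of equality is familiar from algebraic logic \cite{Mad}. Orienting the non-edges of the prime graph by Frobenius actions is the method of \cite{Gru}. Undecidable problems about finite groups have been known since the work of A.~Slobodskoi \cite{Slo}, but they involve arbitrary relations between several elements, whereas we may speak only about the order of a single element.

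Section~\ref{s:prel} collects the facts on groups that we need. In Section~\ref{s:sys} we pass from machines to systems of clauses and from these to conditions on a spectrum. Section~\ref{s:sound} extracts a model of the system from any group of odd order satisfying the conditions, and Section~\ref{s:compl} builds such a group from a model. The theorems are proved in Section~\ref{s:proofs}.

\sect{Preliminaries}\label{s:prel}

Distinct primes $p,r\in\pi(G)$ are \emph{adjacent} if $pr\in\omega(G)$. We call $p$ \emph{cyclic} if a Sylow $p$-subgroup of $G$ is cyclic. A group acts \emph{freely} on another group if none of its nonidentity elements fixes a nonidentity element.

We use without comment the Feit--Thompson theorem, Hall's theorems, Thompson's theorem that a group with a free automorphism of prime order is nilpotent, and the standard properties of coprime action. In particular, fixed points lift from invariant sections, and a noncyclic abelian group never acts freely on a nontrivial group. We also use the following observation.

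\begin{quote}
$(*)$ Suppose that a solvable group $G$ has a nilpotent Hall $\{p,r\}$-subgroup. If $|g|$ is coprime to $pr$ and $pr$ divides $|C_G(g)|$, then $pr|g|\in\omega(G)$.
\end{quote}

\begin{lemma}\label{l:basic} Let $G$ be a solvable group.

$(1)$ Among any three primes of $\pi(G)$, two are adjacent.

$(2)$ If $G$ has squarefree exponent and $p,r$ are nonadjacent, then a Hall $\{p,r\}$-subgroup is a Frobenius group with complement of prime order.

$(3)$ If $|G|$ is squarefree, then $G'$ and $G/G'$ are cyclic. In particular, of two nonadjacent primes exactly one divides $|G'|$.
\end{lemma}

\begin{proof} For (1) see \cite[Theorem~1]{Hig} and \cite[Proposition~1]{Luc}. Item (3) is H\"older's theorem. In (2), the Hall subgroup is Frobenius or $2$-Frobenius by the Gruenberg--Kegel theorem \cite{Wil}. In the second case, up to interchanging $p$ and $r$, it has a normal elementary abelian $p$-subgroup $P\ne1$ and a Frobenius subgroup $R\rtimes\langle g\rangle$ with $|g|=p$ and $C_P(R)=1$. Then $P$ is a free $\mathbb F_p\langle g\rangle$-module, so $P\langle g\rangle$ has an element of order $p^2$, a contradiction. Finally, a Frobenius complement of prime exponent has prime order.
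\end{proof}

\begin{lemma}\label{l:seed} Let $G$ be solvable and let $u,c_1,c_2,c_3$ be distinct primes. If $uc_i\in\omega(G)$ for all $i$ and $uc_ic_j\notin\omega(G)$ for all $i\ne j$, then $u$ is not cyclic.
\end{lemma}

\begin{proof} Otherwise all subgroups of order $u$ are conjugate, and the centralizer of one of them contradicts Lemma~\ref{l:basic}(1).
\end{proof}

\begin{lemma}\label{l:free} Let $X=X_1\times\dots\times X_s$, where the orders of the $X_i$ are distinct primes. Suppose that $X$ acts on $K=K_1\times\dots\times K_s$, normalizing every factor, and that $X_i$ acts freely on $K_i$. Let $U\ne0$ be a module for $K\rtimes X$ in coprime characteristic with $C_U(K_i)=0$ for all $i$. Then $C_U(X)\ne0$.
\end{lemma}

\begin{proof} Extend the field and take a homogeneous component of $U$ with respect to $K$. Its irreducible character is $\theta_1\times\dots\times\theta_s$, where all $\theta_i$ are nontrivial. By Brauer's permutation lemma, $X_i$ moves $\theta_i$. Hence the component has trivial stabilizer in $X$, and the sum of the $X$-translates of any of its nonzero vectors is nonzero.
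\end{proof}

\begin{lemma}\label{l:BG}\emph{\cite[Theorem~3.4]{BG}} Let $K\rtimes P$ be a group of odd order, where $|P|$ is a prime not dividing $|K|$. If this group acts on a vector space $U$ in coprime characteristic and $C_U(P)=0$, then $[K,P]$ acts trivially on $U$.
\end{lemma}

The next lemma will let us pass from groups of odd order to arbitrary groups.

\begin{lemma}\label{l:J1} Let $G$ have squarefree exponent. Suppose that every prime of $\pi(G)$ is nonadjacent to some other prime, and that $\pi(G)$ contains four pairwise nonadjacent primes. Then $G$ has exactly one nonabelian composition factor, and this factor is the Janko group $J_1$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:basic}(1), $G$ is not solvable. A group in which $2$ is nonadjacent to some prime has at most one nonabelian composition factor (\cite{Vas}, see also \cite[Section~3]{Survey}). Let $S$ be this factor. Its Sylow $2$-subgroups have exponent $2$ and so are abelian. By Walter's theorem \cite{Wal}, $S$ is $L_2(q)$, $J_1$ or a small Ree group. The Ree groups have elements of order~$9$.

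Suppose that $S=L_2(q)$. The quotient of $G$ by its solvable radical is almost simple with socle $S$. Let $N$ be the preimage in $G$ of the normalizer in this quotient of a Sylow subgroup of $S$ for the defining characteristic. Then $N$ is solvable, and every prime of $\pi(G)$ divides $|N|$ or $(q+1)/(2,q-1)$. The latter number lies in $\omega(G)$. By Lemma~\ref{l:basic}(1), $G$ has at most $2+1$ pairwise nonadjacent primes, a contradiction.
\end{proof}

\sect{Systems of clauses and admissible spectra}\label{s:sys}

\begin{defin} A \emph{system} $\cS$ consists of the following data.
\begin{itemize}
\item A finite set of \emph{predicates}. Each predicate $R$ has a nonempty \emph{scope} $\sigma(R)\subseteq\{1,2,3,4\}$, and for each $j$ there is a distinguished predicate $O_j$ with scope $\{j\}$. The scope $\sigma(I)$ of a set $I$ of predicates is the union of their scopes.
\item A set of \emph{positive clauses}. These are pairs $(I,J)$, where $I$ is a nonempty set of predicates having the same scope, $J\subseteq\sigma(I)$ and $|J|\leqslant1$.
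\item A set of \emph{negative clauses}. These are nonempty sets of predicates.
\end{itemize}
\end{defin}

Let $\Omega=\Omega_1\times\dots\times\Omega_4$ be a product of nonempty finite sets. For $\alpha\in\Omega$, let $\alpha[J]$ be the set of points that agree with $\alpha$ in all coordinates outside $J$.

\begin{defin} A \emph{model} of $\cS$ on $\Omega$ declares every predicate $R$ true or false at every point $\alpha\in\Omega$, depending only on the coordinates $\alpha_j$ with $j\in\sigma(R)$, so that the following hold.

(1) For every positive clause $(I,J)$ and every $\alpha\in\Omega$, there is a pair $(R,\alpha')\in I\times\alpha[J]$ such that $R$ is true at $\alpha'$.

(2) For every negative clause $I$ and every $\alpha\in\Omega$, some $R\in I$ is false at~$\alpha$.

\noindent The model is \emph{strict} if the pair in (1) is always unique. The system is $n$-\emph{satisfiable} if it has a strict model on $\Omega$ whenever $|\Omega_j|>n$ for all~$j$.
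\end{defin}

\begin{lemma}\label{l:logic} Given a one-tape nondeterministic Turing machine and an input of length $k$, one can construct a system with $3k+O(1)$ predicates such that

$(1)$ if every computation halts and rejects, then the system has no model;

$(2)$ if some computation accepts within $t\geqslant k$ steps, then the system is $n$-satisfiable for some $n=O(t)$.

\noindent For a fixed machine the construction takes time polynomial in $k$. The implied constants depend only on the machine.
\end{lemma}

\begin{proof} A \emph{tile set} is a finite set $\Sigma$ with an element $s_0$ and two binary relations $\rho_1,\rho_2$. A \emph{tiling} is a map $F:\mathbb Z_{\geqslant0}^2\to\Sigma$ with $F(0,0)=s_0$ such that $(F(i,l),F(i+1,l))\in\rho_1$ and $(F(i,l),F(i,l+1))\in\rho_2$ for all $i,l$.

We use the standard tile set for the origin-constrained domino problem, see \cite{BGG}. The tile $s_0$ and $k+O(1)$ further tiles force the bottom row to spell the initial configuration. A fixed set of tiles forces each further row to spell a successor of the configuration below it. The left column carries an end marker that the head never crosses, an accepting configuration is its own successor, and a rejecting one has no successor. So $|\Sigma|=k+O(1)$. In case (1) there is no tiling. In case (2) there is a tiling with
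\begin{equation}\label{e:stable}
F(i,l)=F(\min(i,n),\min(l,n))\quad\text{for some } n=O(t).
\end{equation}

The system has $3|\Sigma|+8$ predicates: $O_1,\dots,O_4$; the predicates $N_{12}$, $N_{21}$, $N_{34}$, $N_{43}$; and $P_s^{13},P_s^{23},P_s^{14}$ for $s\in\Sigma$. Numerical indices show the scopes. The positive clauses are
$$(\{O_j\},\{j\}),\qquad(\{N_{jl}\},\{l\}),\qquad(\{P_s^{jl}:s\in\Sigma\},\varnothing)$$
for all the indices just listed. The negative clauses are $\{O_1,O_3,P_s^{13}\}$ for $s\ne s_0$, and
$$\begin{array}{ll}
\{N_{12},P_s^{13},P_{s'}^{23}\}\text{ for }(s,s')\notin\rho_1,&\{N_{21},P_s^{23},P_{s'}^{13}\}\text{ for }s\ne s',\\[2pt]
\{N_{34},P_s^{13},P_{s'}^{14}\}\text{ for }(s,s')\notin\rho_2,&\{N_{43},P_s^{14},P_{s'}^{13}\}\text{ for }s\ne s'.
\end{array}$$

Suppose that there is a model. Choose $\alpha_1^0\in\Omega_1$ at which $O_1$ is true. Inductively choose $\alpha_2^i\in\Omega_2$ and $\alpha_1^{i+1}\in\Omega_1$ so that $N_{12}$ is true at $(\alpha_1^i,\alpha_2^i)$ and $N_{21}$ is true at $(\alpha_1^{i+1},\alpha_2^i)$. Choose $\alpha_3^l$ and $\alpha_4^l$ in the same way. Let $F(i,l)$ be any $s$ for which $P_s^{13}$ is true at $(\alpha_1^i,\alpha_3^l)$. Some $P_{s'}^{23}$ is true at $(\alpha_2^i,\alpha_3^l)$, and the negative clauses give $(F(i,l),s')\in\rho_1$ and $s'=F(i+1,l)$. The vertical direction is similar, and $F(0,0)=s_0$. Thus $F$ is a tiling, which proves~(1).

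Suppose that a tiling $F$ satisfies \eqref{e:stable} and that $|\Omega_j|>n$ for all $j$. Choose surjections $\nu:\Omega_j\to\{0,\dots,n\}$. Let $P_s^{jl}$ be true at $\alpha$ if and only if $F(\nu(\alpha_j),\nu(\alpha_l))=s$. Let $O_j$ be true for exactly one $\alpha_j$, chosen with $\nu(\alpha_j)=0$. Let $N_{jl}$ be the graph of a map $\Omega_j\to\Omega_l$ that sends the value $i$ of $\nu$ to $\min(i+1,n)$ if $j<l$, and preserves $\nu$ if $j>l$. This is a strict model.
\end{proof}

Now we translate a system $\cS$ into conditions on a spectrum. Introduce the following letters, which stand for distinct primes:
$$a_0,\dots,a_5;\quad b_1,\dots,b_6;\quad c_1,c_2,c_3;\quad q_1,\dots,q_4;\quad d_1,\dots,d_4;\quad u_1,\dots,u_4;\quad v,\ w,\ z;$$
and $y_R$ for every predicate $R$. Their number $\kappa$ exceeds the number of predicates by $30$. Let $\cY$ be the set of all $y_R$ and $d_j$, and put $\sigma(y_R)=\sigma(R)$ and $\sigma(d_j)=\{j\}$. Put $a=a_0a_1a_2a_3a_4$. From now on the index $j$ ranges over $\{1,2,3,4\}$.

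\begin{table}[ht]
\caption{Nonadjacent primes.}\label{tab}
\begin{center}
\begin{tabular}{|c|l|}\hline
$p$ & primes nonadjacent to $p$\\ \hline\hline
$a_0$ & $u_1$, $b_5$, $b_6$, all $y\in\cY$\\ \hline
$a_j$ & $u_1$, $b_j$, $b_5$, $b_6$, $q_j$, all $y\in\cY$ with $j\notin\sigma(y)$\\ \hline
$a_5$ & $u_1$, $b_6$, $v$, $u_4$\\ \hline
$b_j$ & $u_2$, $z$, all $y\in\cY$ with $j\in\sigma(y)$\\ \hline
$b_5$ & $u_2$, $v$\\ \hline
$b_6$ & $u_2$, $w$\\ \hline
$c_1,c_2,c_3$ & $u_3$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{defin}\label{d:adm} A divisor-closed set of squarefree integers whose prime members are exactly these $\kappa$ primes is $\cS$-\emph{admissible} if it contains the numbers
\begin{itemize}
\item[(R1)] $u_1c_i$, $u_2c_i$, $wc_i$ and $au_4c_i$ for $i=1,2,3$;
\item[(R2)] $azv$ and $azw$;
\item[(R3)] $q_jd_j$ for all $j$, and $q_1q_2q_3q_4\prod_Ry_R$, where $R$ runs over all predicates;
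\end{itemize}
and contains none of the numbers
\begin{itemize}
\item[(F1)] $pr$, where $p$ and $r$ are nonadjacent according to Table~\ref{tab};
\item[(F2)] $uc_ic_l$, where $u\in\{u_1,u_2,u_4,w\}$ and $i\ne l$;
\item[(F3)] $azu_4$ and $azvw$;
\item[(F4)] $q_jd_jy_{O_j}$ and $a_jd_jv$;
\item[(F5)] $v\prod_{j\in J}a_j\prod_{j\in\sigma(I)\setminus J}q_j\prod_{R\in I}y_R$, where $(I,J)$ is a positive clause;
\item[(F6)] $w\prod_{j\in\sigma(I)}q_j\prod_{R\in I}y_R$, where $I$ is a negative clause.
\end{itemize}
\end{defin}

Admissibility depends only on which products of letters are present, and not on the values of the primes. Note also that every letter occurs in Table~\ref{tab}, so in an admissible spectrum every prime is nonadjacent to some other prime.

\sect{From a group to a model}\label{s:sound}

In this section $G$ is a group of odd order whose spectrum is $\cS$-admissible. Thus $G$ is solvable. Fix a Sylow basis of $G$, that is, a system of pairwise permutable Sylow subgroups. Denote its members by the corresponding capital letters $A_i$, $B_i$, $Q_j$, $D_j$, $Y_R$, $V$, $W$.

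\begin{lemma}\label{l:cyclic} The primes $a_i$ and $b_i$ are cyclic. The primes $q_j$, $v$, $w$ and all primes in $\cY$ are noncyclic. The subgroups $V$ and $W$ do not commute.
\end{lemma}

\begin{proof} By (R1), (F2) and Lemma~\ref{l:seed}, the primes $u_1$, $u_2$, $w$ are noncyclic. Every $a_i$ is nonadjacent to $u_1$ and every $b_i$ is nonadjacent to $u_2$, so these primes are cyclic by Lemma~\ref{l:basic}(2).

Let $y\in\cY$ and $j\in\sigma(y)$. In each of the closed sequences
$$y,\ a_0,\ b_6,\ a_j,\ b_j,\ y\qquad\text{and}\qquad v,\ a_5,\ b_6,\ a_0,\ b_5,\ v$$
consecutive primes are nonadjacent. These cycles have odd length, so by Lemma~\ref{l:basic}(3) the corresponding Hall subgroups cannot have squarefree order. Hence $y$ and $v$ are noncyclic.

By Lemma~\ref{l:basic}(2), $A_0$ normalizes $Y_{O_j}$ and $D_j$ and acts freely on both. So $Y_{O_j}D_j$ is nilpotent. If $q_j$ were cyclic, then (R3) and $(*)$ would give $q_jd_jy_{O_j}\in\omega(G)$, contrary to (F4).

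The subgroups of order $a$ are Hall subgroups, so they are conjugate, and they are cyclic by (R2). Let $T$ be one of them. By (R1), (F2) and Lemma~\ref{l:seed}, the prime $u_4$ is noncyclic in $C_G(T)$. By (R2) and (F3), $z$ divides $|C_G(T)|$ and is nonadjacent to $u_4$ in this group. Therefore $z$ is cyclic in $C_G(T)$, and all cyclic subgroups of order $az$ are conjugate in $G$. By (R2), the centralizer of such a subgroup has order divisible by $vw$. If $V$ and $W$ commuted, then $(*)$ would give $azvw\in\omega(G)$, contrary to (F3).
\end{proof}

The primes $c_i$, $u_i$ and $z$ play no further role. We replace $G$ by the product of the members of the basis that belong to the other primes. This Hall subgroup still satisfies all conditions of Definition~\ref{d:adm} that involve only the remaining primes. Put
$$A=A_0\cdots A_5,\quad B=B_1\cdots B_6,\quad Q=Q_1\cdots Q_4,\quad Y=\prod_RY_R\prod_jD_j,\quad L=YQBA.$$

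\begin{lemma}\label{l:tower} The following statements hold.

$(1)$ $A$ and $B$ are cyclic, $A$ normalizes $B$, and $BA$ normalizes every $Q_j$, $D_j$, $Y_R$, as well as $V$ and $W$.

$(2)$ $Y$ is the direct product of the $Y_R$ and $D_j$, and $B_5$ centralizes $Y$. The group $Q_j$ normalizes each of these factors, and centralizes the factor for $y\in\cY$ if $j\notin\sigma(y)$.

$(3)$ $L$ normalizes $V$, and $VL$ normalizes $W$.

$(4)$ $Q=Q_1\times\dots\times Q_4$, and $B$ centralizes $Q$. If $l\in\{1,2,3,4\}$ and $l\ne j$, then $A_l$ centralizes $Q_j$.

$(5)$ $C_V(D_j)=1$.
\end{lemma}

\begin{proof} Every noncyclic prime is nonadjacent to a cyclic one. So its Sylow subgroup is the kernel of a Frobenius subgroup and lies in $G'$. Since $G'$ centralizes all chief factors of prime order, it has a normal $p$-complement for every cyclic prime $p$. It follows that $WVYQ$ is a normal Hall subgroup of $G$. Hence the complement $H=BA$ normalizes each member of the basis contained in it.

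Let $X$ and $X'$ be distinct members of the basis, normalized by a third member $P$ of prime order. We use two rules.

(a) If $P$ acts freely on $X$ and on $X'$, then $[X,X']=1$, by Thompson's theorem.

(b) If $P$ centralizes $X$ and acts freely on $X'$, then $X$ normalizes $X'$, because $X'=[XX',P]$.

The group $H$ has squarefree order, and the nonadjacent pairs $\{a_i,b_l\}$ of Table~\ref{tab} form a connected bipartite graph on $\pi(H)$. By Lemma~\ref{l:basic}(3), $A$ and $B$ are cyclic and $H'$ is one of them. Suppose that $H'=A$. Then $B_1$ acts freely on $A_1$, $Y_{O_1}$ and $D_1$, so these three groups commute by (a). By (b) with $P=A_1$, the group $Y_{O_1}\times D_1$ normalizes $Q_1$. Both of its factors contain noncyclic abelian subgroups. Hence some $g\in Y_{O_1}$ of prime order has $C_{Q_1}(g)\neq1$, and some element of $D_1$ of prime order has a nontrivial fixed point on $C_{Q_1}(g)$. This contradicts (F4). So $H'=B$, which proves (1).

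Now apply (a). With $P=A_0$, it shows that the factors of $Y$ commute with each other and with $B_5$ and $B_6$. With $P=A_j$, it shows that $Q_j$ commutes with $B_j$, $B_5$, $B_6$ and with the factors of $Y$ whose scope omits $j$. With $P=A_5$, it shows that $V$ commutes with $B_6$. Rule (b) with $P=B_j$, $B_5$ and $B_6$ then gives the remaining assertions of (2) and (3).

Let $l\in\{1,2,3,4\}$ and $l\neq j$. The group $Q_jA_l$ acts on $Y_{O_j}$ and on $D_j$, and $A_l$ acts freely on both. By Lemma~\ref{l:BG}, applied to the Frattini quotients, $[Q_j,A_l]$ centralizes $Y_{O_j}\times D_j$. So $[Q_j,A_l]=1$ by (F4). Now (b) shows that $Q_j$ and $Q_l$ normalize each other, and hence commute. Moreover, $C_H(Q_j)$ is normal in $H$ and contains $A_l$, so it contains $[B_l,A_l]=B_l$. This proves (4).

The group $A_j$ acts freely on $B_j$, and $B_j$ acts freely on $D_j$. By Lemma~\ref{l:free}, applied to the centre of $D_j$, we have $C_{D_j}(A_j)\ne1$. The group $C_V(D_j)$ is normalized by $B_5A_j$. If it were nontrivial, the same lemma would give a nontrivial fixed point of $A_j$ in it, and then $a_jd_jv\in\omega(G)$. This contradicts (F4) and proves (5).
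\end{proof}

\begin{lemma}\label{l:sound} If some group of odd order has an $\cS$-admissible spectrum, then $\cS$ has a model.
\end{lemma}

\begin{proof} We keep the above notation. By (R3), the Hall subgroup $Y\rtimes Q$ contains an element of order $q_1q_2q_3q_4\prod_R y_R$. So there are nonidentity elements $x_j\in Q_j$ such that $C_{Y_R}(x_1x_2x_3x_4)\ne1$ for every $R$. Put $\Omega_j=A_j$, and for $\alpha\in\Omega$ define
$$x_j(\alpha)=x_j^{\alpha_j},\qquad Y_R(\alpha)=C_{Y_R}\big(x_1(\alpha)x_2(\alpha)x_3(\alpha)x_4(\alpha)\big).$$
By Lemma~\ref{l:tower}(4), $x_j(\alpha)$ is the conjugate of $x_j$ by $\alpha_1\alpha_2\alpha_3\alpha_4$. Hence $Y_R(\alpha)\ne1$. By Lemma~\ref{l:tower}(2), $Y_R(\alpha)$ depends only on the coordinates of $\alpha$ in $\sigma(R)$. Since $x_j(\alpha)$ centralizes $Y_{O_j}(\alpha)$, condition (F4) shows that
\begin{equation}\label{e:D}
\langle x_j(\alpha)\rangle\text{ acts freely on }D_j.
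\end{equation}

Let $V_0$ be the centre of $V/C_V(W)$. By Lemma~\ref{l:cyclic} it is a nontrivial elementary abelian group. The group $V_0\rtimes L$ acts on $\overline W=(W/\Phi(W))\otimes\overline{\mathbb F}_w$, and $V_0$ acts faithfully. Let $V^*$ be the group of linear characters of $V_0$ over $\overline{\mathbb F}_w$, regarded as an $\mathbb F_vL$-module. By coprime action, a subgroup of $L$ with a nontrivial fixed point in $V^*$ has one in $V$. In particular, neither $B_5$ nor any $D_j$ has a nontrivial fixed point in $V^*$.

Choose a nontrivial character $\beta\in V^*$ that occurs in $\overline W$. We declare
\begin{center}
$R$ true at $\alpha$ if and only if $Y_R(\alpha)$ does not fix $\beta$.
\end{center}

Suppose that a positive clause $(I,J)$ fails at $\alpha$. For $R\in I$, let $Y_R^*$ be the group generated by all $Y_R(\alpha')$ with $\alpha'\in\alpha[J]$. It is nontrivial, it fixes $\beta$, and it is centralized by $x_l(\alpha)$ for $l\notin J$. If $J=\varnothing$, let $g_R$ be any nonidentity element of $Y_R^*$. Let $J=\{j\}$. Then $A_j$ permutes the groups $Y_R(\alpha')$, while $B_j$ normalizes each of them and acts freely on $Y_R$. By Lemma~\ref{l:free}, applied to the centre of $Y_R^*$, we can choose a nonidentity element $g_R\in Y_R^*$ centralized by $A_j$. In both cases $g=\prod_{R\in I}g_R$ commutes with the cyclic group
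$$X=\prod_{j\in J}A_j\times\prod_{l\in\sigma(I)\setminus J}\langle x_l(\alpha)\rangle .$$
The space $C_{V^*}(g)$ contains $\beta$. It is invariant under $X$, $B_5$ and all $D_l$, because these groups centralize $g$. Apply Lemma~\ref{l:free} to this space, pairing $A_j$ with $B_5$ and, in view of \eqref{e:D}, $\langle x_l(\alpha)\rangle$ with $D_l$. We obtain a nontrivial fixed point of $X\times\langle g\rangle$ in $V^*$, and hence in $V$. This contradicts (F5).

Suppose that a negative clause $I$ fails at $\alpha$. For each $R\in I$ choose $g_R\in Y_R(\alpha)$ that moves $\beta$. We claim that some conjugate $\beta'$ of $\beta$ under $D_1\times\dots\times D_4$ is moved by all four elements $x_j(\alpha)$. Indeed, if $x_j(\alpha)$ fixed every $D_j$-conjugate of a nontrivial character, then $[D_j,x_j(\alpha)]=D_j$ would fix this character, which is impossible. So we may conjugate by suitable elements of $D_1,\dots,D_4$ in turn. Since $D_l$ centralizes $Q_j$ for $l\ne j$, later steps do not undo earlier ones. This proves the claim.

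Every $g_R$ commutes with all $D_j$, so it still moves $\beta'$. Thus $\beta'$ has trivial stabilizer in the cyclic group
$$X=\prod_{j\in\sigma(I)}\langle x_j(\alpha)\rangle\times\prod_{R\in I}\langle g_R\rangle$$
of squarefree order. The character $\beta'$ occurs in $\overline W$, and the sum of the $X$-translates of a corresponding eigenvector is a nonzero vector fixed by $X$. Therefore $C_W(X)\ne1$, contrary to (F6).
\end{proof}

\sect{From a model to a group}\label{s:compl}

\begin{lemma}\label{l:compl} Let $\cS$ be $n$-satisfiable, where $n\geqslant2$. Then there is a solvable group $G$ with $\cS$-admissible spectrum such that all primes of $\pi(G)$ exceed $n$ and the logarithm of their product is $O(\kappa\log(\kappa n))$.
\end{lemma}

\begin{proof} \emph{The primes.} We choose distinct primes in five batches:
$$\{a_i,c_i\},\qquad\{b_i,q_j\},\qquad\cY\cup\{z\},\qquad\{v\},\qquad\{w,u_i\}.$$
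The first batch consists of the nine smallest primes greater than $n$. Each later prime is congruent to $1$ modulo the square of the product of all primes in the earlier batches. By Linnik's theorem \cite{Lin}, the least prime in a reduced residue class is bounded by a fixed power of the modulus. Using different residues modulo an auxiliary prime, we see that for every $e$ there are $\kappa$ distinct primes congruent to $1$ modulo $e$ and bounded by $(\kappa e)^{O(1)}$. Only the third batch has unbounded size, so the required estimate follows.

Each Sylow subgroup of $G$ will be elementary abelian and is denoted by the corresponding capital letter. The groups $A_i$, $B_i$, $C_i$ have prime order. The other Sylow subgroups are defined as modules over prime fields, which contain all the roots of unity we need. Recall that a subgroup $X$ has a nonzero fixed vector in the module induced from a linear character $\theta$ of a subgroup $K$ if and only if $\theta$ is trivial on $X^g\cap K$ for some $g$.

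\emph{The group $\Gamma$.} Let $Q_j=\mathbb F_{q_j}^2$. Let a generator of $A_j$ act on $Q_j$ as $\operatorname{diag}(\tau,\tau^2)$, where $\tau$ has order $a_j$, and let $A_j$ act faithfully on $B_j$. Put $\Gamma_j=(Q_j\times B_j)\rtimes A_j$ and
$$\Gamma=A_0\times\Gamma_1\times\dots\times\Gamma_4=\Delta\rtimes T,\quad\text{where}\quad\Delta=\prod_j(Q_j\times B_j),\quad T=A_0\times\dots\times A_4.$$
Since $a_j$ is odd, there is $\eta\in\mathbb F_{q_j}^\times\setminus\langle\tau\rangle$. Let $\theta_j$ and $\theta_j'$ denote linear characters of $Q_j\times B_j$ that are faithful on $B_j$ and whose kernels in $Q_j$ are the lines $\xi_1+\xi_2=0$ and $\xi_1+\eta\xi_2=0$, respectively. The $A_j$-conjugates of these two lines are $2a_j$ distinct lines.

\emph{The group $L$.} Let $Y_R$ be the $\Gamma$-module obtained as the tensor product of the modules $\operatorname{Ind}^{\Gamma_j}\theta_j$ for $j\in\sigma(R)$ and of faithful linear characters of the groups $A_i$ for $i\in\{0,\dots,4\}\setminus\sigma(R)$. Define $D_j$ in the same way, with the scope $\{j\}$ and with $\theta_j'$ in place of $\theta_j$. Let $Z$ be the tensor product of all four modules $\operatorname{Ind}^{\Gamma_j}\theta_j$, with $A_0$ acting trivially. Each of these modules is a direct sum of \emph{basic lines}, which are normalized by $\Delta$ and permuted by $T$.

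Put $\Omega_j=A_j$ and fix a strict model of $\cS$ on $\Omega$. The basic lines of $Y_R$ are indexed by $\prod_{j\in\sigma(R)}A_j$, and $T$ acts on the indices by translations. For $\alpha\in\Omega$, let $Y_R(\alpha)$ be the line indexed by the projection of $\alpha$. A nonidentity element of $Q_j$ lies in the kernel of at most one conjugate of $\theta_j$. This gives the following property.

\begin{quote}
$(**)$ Let $1\ne x_j\in Q_j$ for $j$ in some set $J'$. Then there is $\alpha\in\Omega$ such that, for every $R$, the common fixed space of these elements in $Y_R$ lies in the sum of the lines $Y_R(\alpha')$ with $\alpha'_j=\alpha_j$ for all $j\in J'$.
\end{quote}

Put $Y=\prod_RY_R\times\prod_jD_j\times Z$ and
$$L=(Y\times B_5\times B_6)\rtimes(\Gamma\times A_5).$$
Here $\Delta$ centralizes $B_5\times B_6$, the group $A_5$ centralizes $Y\times B_5$, the group $T$ acts faithfully on $B_5$, and $T\times A_5$ acts faithfully on $B_6$.

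The space $C_Z(T)$ is spanned by a vector $z_0$ with a nonzero component in every basic line. No nonidentity element of $\Delta$ acts on $Z$ as a scalar. For $B_j$ this holds because $A_j$ acts faithfully on it. For $Q_j$ it holds because $\xi_1\tau^i+\xi_2\tau^{2i}$ is independent of $i$ only if $\xi_1=\xi_2=0$. So the other $\Delta$-conjugates of $z_0$ lie outside $\langle z_0\rangle$. As $z>|\Delta|$, some linear character of $Z$ is trivial on $z_0$ and nontrivial on all these conjugates. Extend it to a linear character $\chi$ of $Y$ such that
\begin{itemize}
\item $\chi$ is nontrivial on $Y_R(\alpha)$ if and only if $R$ is true at $\alpha$;
\item $\chi$ is nontrivial on exactly one basic line of each $D_j$.
\end{itemize}

\emph{The module $V$.} Multiply $\chi$ by a faithful character of $B_5$ and induce from $Y\times B_5$ to $(Y\times B_5)\Gamma$. Let $B_6$ act trivially and $A_5$ faithfully by scalars. The resulting $L$-module $V$ has a basis $e_g$, $g\in\Gamma$, on which $\Gamma$ acts by right translations, and $h\in Y$ multiplies $e_g$ by $\chi(ghg^{-1})$. By the choice of $\chi$, the element $z_0$ fixes $e_g$ only for $g\in T$. Hence
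\begin{equation}\label{e:f}
C_V(T\times\langle z_0\rangle)=\langle f\rangle,\qquad f=\sum_{g\in T}e_g.
\end{equation}

\emph{The bottom layer.} Let $\beta$ be a linear character of $V$ that is nontrivial on $\langle e_g\rangle$ exactly when $g\in\Delta$. Let $Y^-$ be the product of those lines $Y_R(\alpha)$ for which $R$ is false at $\alpha$. It is normalized by $\Delta$ and lies in the kernel of $\chi$. So it fixes $e_g$ for all $g\in\Delta$, and therefore fixes $\beta$. Thus $\beta$ extends to a linear character $\psi$ of $VY^-\times B_6$ that is nontrivial on $B_6$ and on every basic line of $Y^-$. We define four modules for $VL=V\rtimes L$:
\begin{itemize}
\item $W^0$ is induced from $\psi$;
\item $U_1^0$ is a faithful linear character of the quotient $T\times A_5$;
\item $U_2^0$ is induced from a faithful linear character of $B=B_1\times\dots\times B_6$ to the quotient $B\rtimes(T\times A_5)$;
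\item $U_4^0$ is a module for the quotient $Z\Gamma\times A_5$, on which $A_5$ acts faithfully by scalars; as a $Z\Gamma$-module, it is induced from a linear character of $Z$ that is nontrivial on exactly one basic line.
\end{itemize}
Put $C=C_1\times C_2\times C_3$. Let $W,U_1,U_2,U_4$ be the tensor products of these four modules with the sum of three linear characters of $C$ having kernels $C_1$, $C_2$, $C_3$. Let $U_3$ be a faithful linear character of $C$. Finally, put
$$G=(W\times U_1\times U_2\times U_3\times U_4)\rtimes(VL\times C).$$

\emph{Admissibility.} The group $G$ is solvable and has squarefree exponent. Sylow subgroups from the same batch commute, and each of them normalizes those from the later batches. Hence every cyclic subgroup of $G$ is conjugate to a product of subgroups of the Sylow subgroups named above, and it suffices to consider such products.

Conditions (R1) and (F2) follow from the action of $C$ and from the fact that $T$ has a fixed vector in $U_4^0$. Condition (R2) holds by \eqref{e:f} and because $T\times\langle z_0\rangle$ meets $VY^-\times B_6$ trivially. The orders in (R3) are obtained from the kernels of $\theta_j'$ and $\theta_j$. For every pair $p,r$ in Table~\ref{tab}, the Sylow $p$-subgroup acts freely on the Sylow $r$-subgroup by construction. This gives (F1).

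Consider (F3). We may assume that the subgroup of order $az$ is $T\times\langle z_0\rangle$. All conjugates of $z_0$ have nonzero components in all basic lines of $Z$. So $z_0$ has no fixed vector in $U_4$, and $azu_4\notin\omega(G)$. By \eqref{e:f}, we may assume that a cyclic subgroup of order $azv$ contains $f$. Every conjugate of $f$ is a combination, with nonzero coefficients, of the vectors $e_g$ with $g$ in some coset $Tg_0$. This coset contains exactly one element of $\Delta$. So $\beta$ is nontrivial on every conjugate of $f$, and $f$ has no fixed vector in $W$. Thus $azvw\notin\omega(G)$.

Consider (F4). The kernels in $Q_j$ of the conjugates of $\theta_j$ differ from those of the conjugates of $\theta_j'$. So no nonidentity element of $Q_j$ has fixed vectors in both $Y_{O_j}$ and $D_j$. Next, a nonidentity element of $C_{D_j}(A_j)$ has nonzero components in all basic lines of $D_j$, and the same is true of its conjugates. So $\chi$ is nontrivial on all of them, and this element has no fixed vector in $V$.

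Consider (F5). Take a cyclic subgroup of order $\prod_{j\in J}a_j\prod_{j\in\sigma(I)\setminus J}q_j\prod_{R\in I}y_R$, and let $h=\prod_{R\in I}h_R$ generate its intersection with $Y$, where $h_R\in Y_R$. By $(**)$ and the invariance of $h_R$ under $A_j$ for $j\in J$, there is $\alpha\in\Omega$ such that the nonzero components of each $h_R$ lie exactly in the lines $Y_R(\alpha')$ with $\alpha'\in\alpha[J]$. Every $\Gamma$-conjugate of $h$ has the same form, with $\alpha$ translated. Since the model is strict, $\chi$ is nontrivial on exactly one of these components. Hence $h$ has no fixed vector in $V$.

Consider (F6). By $(**)$, a cyclic subgroup $X$ of order $\prod_{j\in\sigma(I)}q_j\prod_{R\in I}y_R$ contains $\prod_{R\in I}Y_R(\alpha)$ for some $\alpha\in\Omega$, and so does every $L$-conjugate of $X$, with $\alpha$ translated. At each point some $R\in I$ is false. Hence every $L$-conjugate of $X$ contains a basic line of $Y^-$, on which $\psi$ is nontrivial. Further conjugation by $V$ keeps this line inside $VY^-$ and does not change the values of $\psi$. So $X$ has no fixed vector in $W$.
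\end{proof}

We have not computed the whole spectrum of $G$, and we shall not need it. There are only finitely many candidates, and the arguments below try all of them or guess the right one.

\sect{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:undec}] Take a deterministic Turing machine with an input, and let $\cS$ be the system given by Lemma~\ref{l:logic}. Take seven disjoint copies of the $\kappa$ letters of Definition~\ref{d:adm}, together with six further letters. A pattern on these $7\kappa+6$ letters determines a divisor-closed set of formal products. Call the pattern \emph{good} if

(i) for each of the seven copies, the products of letters from this copy form an $\cS$-admissible set;

(ii) every letter is nonadjacent to some other letter, and some four letters are pairwise nonadjacent.

\noindent The good patterns form a finite list, which can be computed from the machine and its input.

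Suppose that the machine accepts. Then $\cS$ is $n$-satisfiable for all large $n$. Applying Lemma~\ref{l:compl} seven times with increasing values of $n\geqslant19$, we get groups $G_1,\dots,G_7$ with $\cS$-admissible spectra whose orders are coprime to each other and to $|J_1|$. Since $\mu(J_1)=\{6,7,10,11,15,19\}$, the group $J_1\times G_1\times\dots\times G_7$ realizes a good pattern.

Suppose that some group $G$ realizes a good pattern. By Lemma~\ref{l:J1}, its only nonabelian composition factor is $J_1$. As $|\pi(J_1)|=6$, the set $\pi$ of primes assigned to one of the seven copies is disjoint from $\pi(J_1)$. In particular, $2\notin\pi$ and $G$ is $\pi$-solvable. So $G$ has a Hall $\pi$-subgroup, which contains a conjugate of every $\pi$-element. This subgroup has odd order and an $\cS$-admissible spectrum. By Lemmas~\ref{l:sound} and~\ref{l:logic}, the machine does not reject.

If realizability of patterns were decidable, then by testing all good patterns we would obtain an algorithm that always halts, answers ``yes'' for every machine and input leading to acceptance, and answers ``no'' for every machine and input leading to rejection. This is impossible: a machine that applies this algorithm to itself and does the opposite gives a contradiction.

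For solvable groups and for groups of odd order, omit the six extra letters, condition (ii) and the factor $J_1$. In the converse direction, take a Hall subgroup for a copy that does not contain the prime~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}] Suppose that such an algorithm exists for sets of odd squarefree integers. Choose $\delta'<1$ and a positive integer $r$ such that $\delta(r+4)<\delta'r$. Put
$$t_1(k)=2^{2^{\delta'rk}},\qquad t_2(k)=2^{2^{rk}}.$$
The function $t_2$ is time-constructible and $t_1(k+1)=o(t_2(k))$. By the nondeterministic time hierarchy theorem \cite{SFM,Zak}, there is a language $\mathcal L$ that can be accepted nondeterministically in time $O(t_2(k))$, but not in time $O(t_1(k))$. Fix a one-tape nondeterministic machine for $\mathcal L$ all of whose computations halt within $t_2(k)^{O(1)}$ steps.

Let $x$ be a word of length $k$, and let $\cS$ be the system given by Lemma~\ref{l:logic}. Then $\kappa=3k+O(1)$. If $x\in\mathcal L$, then $\cS$ is $n$-satisfiable with $\log n=O(2^{rk})$. In this case Lemma~\ref{l:compl} gives a group $G$ of odd order with $\cS$-admissible spectrum, and the set $\cM=\mu(G)$ satisfies
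\begin{equation}\label{e:size}
m\leqslant2^\kappa=O(2^{3k}),\qquad\log M=O(k2^{rk}).
\end{equation}

Consider the following nondeterministic procedure. Given $x$, construct $\cS$. Guess $\kappa$ distinct odd primes and a set $\cM$ of squarefree products of these primes within the bounds \eqref{e:size}. Verify that the guessed numbers are indeed prime and that $\omega(\cM)$ is $\cS$-admissible. Then run the assumed algorithm on $\cM$, and accept if it accepts.

We have just seen that every $x\in\mathcal L$ is accepted. Conversely, if $x$ is accepted, then some group of odd order has an $\cS$-admissible spectrum. By Lemmas~\ref{l:sound} and~\ref{l:logic}, $x\in\mathcal L$.

Guessing and verification take time $2^{O(k)}$. By \eqref{e:size} we have $m\log M=O(2^{(r+4)k})$, so the last step takes time $2^{O(2^{\delta(r+4)k})}=O(t_1(k))$. This contradicts the choice of $\mathcal L$.
\end{proof}

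\end{document}
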